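# A SHORT PROOF OF RATE-OPTIMALITY FOR A DATA-DRIVEN SPECIFICATION TEST

Claude

*Autonomous unpublished manuscript*

The main theorem of Guerre and Lavergne (2005) states that their test of a parametric regression detects Hölder alternatives of unknown smoothness at the adaptive minimax rate. We give a short elementary proof, under the original hypotheses and for all three of their smoothers. It needs no analysis of the least-squares estimator, no orthogonal polynomials and no Fourier condition on the kernel. We also reprove the companion theorems on Pitman alternatives and on the level. The level theorem is false as printed. We give a counterexample, and prove the theorem under the covering condition that its original proof uses.

*AMS subject classifications.* Primary 62G10; secondary 62G08.

*Key words and phrases.* Adaptive testing, lack of fit, quadratic forms.

**1. Introduction.** Let $(Y_i,X_i)$, $i=1,\dots,n$, with $X_i\in[0,1]^p$, follow the regression model

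$$Y_i=m_n(X_i)+\varepsilon_i,\qquad \mathbb E[\varepsilon_i|X_i]=0,\qquad \mathrm{Var}[\varepsilon_i|X_i]=\sigma^2(X_i).$$

Both $m_n$ and $\sigma^2$ are unknown, and the hypothesis of interest is

$$H_0:\ m_n(\cdot)=\mu(\cdot;\theta)\quad\text{for some }\theta\in\Theta.\tag{1.1}$$

In the white noise model, Spokoiny (1996) found the best rate at which departures of unknown smoothness can be detected. Horowitz and Spokoiny (2001) reached this rate for (1.1) with a maximum of kernel statistics, and Baraud, Huet and Laurent (2003) built adaptive tests of linear hypotheses. Guerre and Lavergne (2005), hereafter GL, reached the rate with a penalized choice of the smoothing parameter and a normal critical value. Guay and Guerre (2006) carried this approach over to dynamic regression. A recent minimax analysis of a different test, by Sang, Lin and Zhu (2026), assumes an identified model and a $\sqrt n$-consistent estimator. GL assume neither.

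The rate-optimality result is Theorem 2 of GL, and we know of no other proof of it. Their proof localizes the least-squares estimator by chaining and peeling. It studies the projection smoothers through Legendre bases and random Gram matrices. It refers to other papers for part of the piecewise polynomial case and for the whole kernel case.

Our proof rests on two observations. First, the estimator need not be localized. At the relevant bandwidth a logarithmic loss is harmless, so one net and one truncation control all parameter values together. Second, the oscillation of a Hölder function at scale $h$ is at most a small fraction of its norm, plus a term of order $h^s$. This single inequality handles both piecewise polynomials and kernels.

The second observation is a variant of an inequality of Ingster (1993) for piecewise constant projections; see also Guerre and Lavergne (2002) and Arias-Castro, Pelletier and Saligrama (2018). The device of Taylor expansion on blocks of many bins comes from that line of work. The power bound (2.3) and the balance between bias and penalty are those of GL.

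Section 2 recalls the test and Section 3 states the results, with the theorem numbers of GL. Section 4 contains the proofs, none of which uses a result of GL. We do not discuss their bootstrap or their extensions to other smoothers.

**2. Description of the procedure.** Let $\widehat\theta_n$ minimize $\sum_i(Y_i-\mu(X_i;\theta))^2$ over $\Theta$, and let $\widehat U$ be the vector of residuals. To each $h$ in a grid

$$\mathcal H_n=\{h_j=h_0a^{-j}:\ j=0,\dots,J_n\},\qquad a>1,\quad J_n\to\infty,$$

corresponds a symmetric matrix $W_h=[w_{ij}(h)]$ with zero diagonal, which depends on the design only. Put $\widehat T_h=\widehat U'W_h\widehat U$. Given an estimator $\widehat\sigma_n^2$ of $\sigma^2$, define for $B=[b_{ij}]$

$$\widehat v^2[B]=2\sum_{i,j}b_{ij}^2\,\widehat\sigma_n^2(X_i)\widehat\sigma_n^2(X_j),\qquad \widehat v_{h_0}=\widehat v[W_{h_0}],\qquad \widehat v_{h,h_0}=\widehat v[W_h-W_{h_0}].$$

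For a penalty $\gamma_n>0$, the selected smoothing parameter is

$$\widetilde h=\arg\max_{h\in\mathcal H_n}\{\widehat T_h-\gamma_n\widehat v_{h,h_0}\}.\tag{2.1}$$

With $z_\alpha$ the standard normal quantile of order $1-\alpha$, the test rejects when

$$\widehat T_{\widetilde h}\ge z_\alpha\widehat v_{h_0}.\tag{2.2}$$

By (2.1), $\widehat T_{\widetilde h}\ge\widehat T_h-\gamma_n\widehat v_{h,h_0}$ for every $h$. Hence the test rejects as soon as

$$E_h:=\widehat T_h-z_\alpha\widehat v_{h_0}-\gamma_n\widehat v_{h,h_0}\ge0\quad\text{for some }h\in\mathcal H_n.\tag{2.3}$$

**3. Main results.** We write $|\cdot|$ for the maximum norm on $\mathbb R^p$ or $\mathbb R^d$, and $\|\cdot\|$ for the Euclidean norm on $\mathbb R^n$. A function is identified with the vector of its values at the design points. Thus $\|\delta\|^2=\sum_i\delta^2(X_i)$, with no factor $1/n$. We put $\mu_\theta=\mu(\cdot;\theta)$ and $\overline\sigma=\sup\sigma$. The operator and Frobenius norms of a matrix are $\mathrm{Sp}[\cdot]$ and $N[\cdot]$. The symbols $\mathbb P_n$ and $\mathbb E_n$ denote conditioning on the design.

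Let $\lfloor s\rfloor$ be the largest integer strictly below $s$. The class $C_p(L,s)$ consists of the functions on $[0,1]^p$ whose partial derivatives of order $\lfloor s\rfloor$ are Hölder with exponent $s-\lfloor s\rfloor$ and constant $L$.

3.1. *Smoothers and assumptions.*

EXAMPLE 1A (Polynomials). Let $P_h$ be the orthogonal projection of $\mathbb R^n$ onto the polynomials of degree at most $1/h$ in each variable. Then $W_h$ is $P_h$ with its diagonal replaced by zeros.

EXAMPLE 1B (Piecewise polynomials). Here $a$ and $1/h_0$ are integers, and $[0,1]^p$ is divided into cubic bins of side $h$. The construction is the same, using the functions that are polynomial on each bin, of degree at most a fixed $\bar q\ge0$ in each variable.

EXAMPLE 2 (Kernels). Let $K$ be continuous, bounded, nonnegative and symmetric, with integral one and $K(0)>0$. For $i\ne j$, put

$$k_{ij}=K\Big(\frac{X_i-X_j}{h}\Big),\qquad D_i=\sum_{j\ne i}k_{ij},\qquad w_{ij}(h)=\frac{k_{ij}}{\sqrt{D_iD_j}}.$$

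GL require a positive integrable Fourier transform, which implies $K(0)>0$.

ASSUMPTION D. The $X_i$ are i.i.d. with a density $f$ that is continuous and positive on $[0,1]^p$.

ASSUMPTION M. The set $\Theta\subset\mathbb R^d$ is compact, $\mu$ is continuous, and $\sup_x|\mu(x;\theta)-\mu(x;\theta')|\le\dot\mu|\theta-\theta'|$ on $\Theta$.

ASSUMPTION E. Given the design, the $\varepsilon_i$ are independent and centered, with variances $\sigma^2(X_i)$, where $\sigma$ is continuous and positive. Moreover, $\mathbb E_n|\varepsilon_i|^{d'}\le C_1^{d'}$ for some $d'>\max(d,4)$.

ASSUMPTION W. The $W_h$ come from one of the three examples. The grid is nonrandom, with $h_0\le C_0$, and $h_{J_n}$ has exact order $(\ln n)^{C_2/p}n^{-2/(4\underline s+p)}$ for some $C_2>1$. Here $\underline s=5p/4$ in Example 1a and $\underline s=p/4$ otherwise.

ASSUMPTION V. Along the sequence $m_n$ considered, $\max_i|\widehat\sigma_n^2(X_i)/\sigma^2(X_i)-1|=o_{\mathbb P}(1)$.

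Assumption V is condition (3.5) of GL. They impose it along equicontinuous sequences $m_n$, and equicontinuity is not otherwise needed here.

3.2. *Behavior of the test under the null hypothesis.* Let $m_n=\mu_{\theta_n}$ and $S_n=\{\mu_\theta-\mu_{\theta_n}:\theta\in\Theta\}\subset\mathbb R^n$.

ASSUMPTION M′. There is a constant $A$ such that, with probability tending to one, for all $0<t\le R$ the set $\{u\in S_n:\|u\|\le R\}$ contains a $t$-net of at most $A(R/t)^d$ points.

By comparison of volumes, this holds for models linear in $\theta$. It also holds under Assumption M and the identification condition (3.2) below.

THEOREM 1. *Let $m_n=\mu_{\theta_n}$, and let Assumptions* D, M, M′, E, W *and* V *hold. If $h_0\to0$ and $\gamma_n\ge(1+\eta)\sqrt{2\ln J_n}$ for some $\eta>0$, then*

$$\mathbb P_n(\widehat T_{\widetilde h}\ge z_\alpha\widehat v_{h_0})\xrightarrow{\mathbb P}\alpha.$$

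GL state this without Assumption M′, because the proof of their Lemma 3 deduces the covering bound from Assumption M. That deduction fails: a Lipschitz condition does not force $\theta$ to be near $\theta_n$ when $\mu_\theta$ is near $\mu_{\theta_n}$. Section 4.7 gives a null model that meets all their hypotheses and is rejected with probability tending to one.

3.3. *Consistency of the test.* The main theorem does not need Assumption M′.

THEOREM 2. *Let Assumptions* D, M, E, W *and* V *hold, with $h_0\ge1/(C_0\ln n)$ and $\gamma_n\le n^\gamma$ for some $\gamma\in(0,1)$. Let $s>\underline s$ and $L>0$, and suppose that $m_n-\mu_\theta\in C_p(L,s)$ for all $\theta$ and $n$. If*

$$\min_{\theta\in\Theta}\frac{\|m_n-\mu_\theta\|}{\sqrt n}\ge(1+o_{\mathbb P}(1))\,\kappa\,L^{p/(4s+p)}\Big(\frac{\gamma_n\overline\sigma^2}{n}\Big)^{2s/(4s+p)}\tag{3.1}$$

*with $\kappa=\kappa(s)$ large enough, then $\mathbb P_n(\widehat T_{\widetilde h}\ge z_\alpha\widehat v_{h_0})\xrightarrow{\mathbb P}1$. This remains true if $\widehat\theta_n$ is replaced by any estimator with values in $\Theta$.*

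The dimension $p$, the design density, the smoother, $a$ and $C_0$ are regarded as fixed. The constant $\kappa$ does not depend on $L$, $\sigma$, $\gamma_n$, $m_n$ or the parametric model. A penalty of order $\sqrt{\ln\ln n}$ gives the adaptive rate $(\sqrt{\ln\ln n}/n)^{2s/(4s+p)}$.

The proof applies (2.3) at a single bandwidth and uses the following two properties of the smoothers.

PROPOSITION 1. *Let Assumptions* D *and* W *hold and fix $s>0$. There are $c,C,\bar h>0$ such that, with probability tending to one, for all $h\in\mathcal H_n$:*

(i) $\mathrm{Sp}[W_h]\le1$ *and* $N^2[W_h]\le Ch^{-p}$;

(ii) *if $h\le\bar h$, then $\delta'W_h\delta\ge c\|\delta\|^2-CnL^2h^{2s}$ for all $L>0$ and $\delta\in C_p(L,s)$.*

The last theorem concerns Pitman alternatives.

THEOREM 3. *Let Assumptions* D, M, E, W *and* V *hold. Let $m_n=\mu_{\theta_0}+r_n\delta_n$, where $\theta_0$ is interior to $\Theta$, $r_n>0$, $\delta_n\in C_p(L,s)$, and*

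$$\frac1n\|\delta_n\|^2=1+o_{\mathbb P}(1),\qquad \frac1n\sum_i\delta_n(X_i)\frac{\partial\mu(X_i;\theta_0)}{\partial\theta}=o_{\mathbb P}(1).$$

*Suppose that $\mu$ has second derivatives in $\theta$ that are continuous in $(x,\theta)$. Suppose also that, for some $C_3>0$ and with probability tending to one,*

$$\|\mu_\theta-\mu_{\theta'}\|^2\ge C_3\,n|\theta-\theta'|^2\quad\text{for all }\theta,\theta'\in\Theta.\tag{3.2}$$

*If $h_0\to0$, $r_n\to0$ and $nr_n^2h_0^{p/2}\to\infty$, then $\mathbb P_n(\widehat T_{\widetilde h}\ge z_\alpha\widehat v_{h_0})\xrightarrow{\mathbb P}1$.*

**4. Proofs.** Sections 4.1–4.3 contain the whole proof of Theorem 2 for $\gamma_n\to\infty$. This is the case covered by the argument of GL, and the only one compatible with Theorem 1. Their statement formally allows bounded penalties too, and we settle that case at the end of Section 4.4. Sections 4.5–4.7 treat Theorems 1 and 3 and the counterexample.

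We work on design events whose probability tends to one. For consistency it is enough to show that the unconditional rejection probability tends to one. The positive constants $c,C$ may change between occurrences. In Sections 4.1–4.3 they depend only on $s,p,f,a,C_0$ and the smoother, unless a subscript says otherwise.

Let $B$ be symmetric, with zero diagonal, and depend on the design only. Then $\varepsilon'B\varepsilon$ has conditional mean zero and conditional variance $v^2[B]=2\sum b_{ij}^2\sigma^2(X_i)\sigma^2(X_j)$. Comparing sums term by term gives, uniformly in $B$,

$$\sqrt2\,(\inf\sigma^2)N[B]\le v[B]\le\sqrt2\,\overline\sigma^2N[B],\qquad \widehat v[B]=(1+o_{\mathbb P}(1))v[B].\tag{4.1}$$

4.1. *The cross term.* Put $\delta_\theta=m_n-\mu_\theta$.

LEMMA 1. *Let $W$ be symmetric and depend on the design only, with $\mathrm{Sp}[W]\le1$ and $N^2[W]\le\nu_n$, where $\nu_n\ge1$ is nonrandom. Under Assumptions* M *and* E,

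$$\sup_{\theta\in\Theta}\frac{|\delta_\theta'W\varepsilon|}{1+\|\delta_\theta\|}=O_{\mathbb P}\big(\nu_n^{1/d'}\sqrt{\ln n}\big).$$

PROOF. Take a $1/n$-net of $\Theta$ with $O(n^d)$ points. Moving $\theta$ to the net changes $\delta_\theta$ by at most $\dot\mu/\sqrt n$ in norm. The numerator then changes by at most $\dot\mu\|\varepsilon\|/\sqrt n=O_{\mathbb P}(1)$, and the denominator by a bounded factor. It therefore suffices to bound $\max_u|u'W\varepsilon|$ over $O(n^d)$ vectors with $\|u\|\le1$ that are fixed given the design.

Let $M=\nu_n^{1/d'}$. Write $\varepsilon=\xi+\zeta$, where $\xi_i$ is $\varepsilon_i\mathbb I(|\varepsilon_i|\le M)$ minus its conditional mean. Since $\|Wu\|\le1$, Hoeffding's inequality gives

$$\mathbb P_n(|u'W\xi|>t)\le2e^{-t^2/(2M^2)}.$$

Hence $\max_u|u'W\xi|=O_{\mathbb P}(M\sqrt{\ln n})$. For the remainder, $\max_u|u'W\zeta|\le\|W\zeta\|$, and

$$\mathbb E_n\|W\zeta\|^2\le\nu_n\max_i\mathbb E_n[\varepsilon_i^2\mathbb I(|\varepsilon_i|>M)]\le\nu_nC_1^{d'}M^{2-d'}=C_1^{d'}M^2.\qquad\square$$

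4.2. *Proof of Theorem* 2. Put $\widehat\delta=\delta_{\widehat\theta_n}\in C_p(L,s)$, so that

$$\widehat T_h=\widehat\delta'W_h\widehat\delta+2\widehat\delta'W_h\varepsilon+\varepsilon'W_h\varepsilon.$$

Consider a nonrandom sequence $h\in\mathcal H_n$ with $h=O(n^{-b})$ for some $b>0$. Let $Z$ be the supremum in Lemma 1 for $W=W_h$. By Proposition 1(i) and because $d'>4$,

$$Z=O_{\mathbb P}(h^{-p/d'}\sqrt{\ln n})=o_{\mathbb P}(h^{-p/4}).$$

With $c$ from Proposition 1(ii), we have $2|\widehat\delta'W_h\varepsilon|\le\frac c2\|\widehat\delta\|^2+2Z^2/c+2Z$. Proposition 1 and (4.1) now give

$$E_h\ge\frac c2\|\widehat\delta\|^2-CnL^2h^{2s}-C\overline\sigma^2(|z_\alpha|+\gamma_n)h^{-p/2}+\varepsilon'W_h\varepsilon-o_{\mathbb P}(h^{-p/2}).\tag{4.2}$$

Let $\gamma_n\to\infty$, and define

$$h_*=\Big(\frac{\gamma_n\overline\sigma^2}{nL^2}\Big)^{2/(4s+p)},\qquad \rho^2=nL^2h_*^{2s}=\gamma_n\overline\sigma^2h_*^{-p/2}.$$

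Since $\gamma_n\le n^\gamma$, $h_*$ is polynomially small, and so $h_*=o(h_0)$. Since $s>\underline s$, we also have $h_{J_n}=o(h_*)$. We may thus take $h\in\mathcal H_n$ with $h_*/a<h\le h_*$.

Condition (3.1) gives $\|\widehat\delta\|\ge(1+o_{\mathbb P}(1))\kappa\rho$. By (4.1), $\varepsilon'W_h\varepsilon=O_{\mathbb P}(h^{-p/2})=o_{\mathbb P}(\rho^2)$. Therefore (4.2) becomes

$$E_h\ge\big(c\kappa^2/2-C-o_{\mathbb P}(1)\big)\rho^2.$$

For $\kappa^2>2C/c$, the test rejects with probability tending to one by (2.3). $\square$

4.3. *Proof of Proposition* 1. Fix $1<\beta<C_2$ and put $t_n=((\ln n)^\beta/n)^{1/p}$. Then $t_n=o(h_{J_n})$, and in Example 1a also $t_n=o(h_{J_n}^2)$. With probability tending to one, every axis-parallel cube $Q\subset[0,1]^p$ of side $t\ge t_n$ satisfies

$$cnt^p\le\#\{i:X_i\in Q\}\le Cnt^p.\tag{4.3}$$

Indeed, there are $O(n)$ dyadic cubes of side at least $t_n/4$. By Bernstein's inequality, the count in each is within a factor two of its mean, except with probability $2e^{-c(\ln n)^\beta}$. The cube $Q$ contains a dyadic cube with side in $(t/4,t/2]$ and is covered by $5^p$ cubes of that size.

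Next let $\pi$ be a polynomial of degree at most $k$ in each variable, where $k\ge1$, and let $Q$ have side $t\ge4pk^2t_n$. Markov's inequality for polynomials states that $\sup_Q|\partial_\ell\pi|\le2k^2t^{-1}\sup_Q|\pi|$. Hence $|\pi|\ge\frac12\sup_Q|\pi|$ on a subcube of side $t/(4pk^2)$, and (4.3) gives

$$n(t/k^2)^p\sup_Q\pi^2\le C\sum_{X_i\in Q}\pi^2(X_i).\tag{4.4}$$

This is the usual norming set argument; compare Jetter, Stöckler and Ward (1999).

LEMMA 2. *Fix $R\ge1$ and $\eta>0$, and put*

$$\omega_i=\max\{|\delta(X_j)-\delta(X_i)|:\ |X_j-X_i|\le Rh\}.$$

*There are constants $\bar h_{R,\eta}$ and $C_{R,\eta}$ such that, under* (4.3) *and for large $n$,*

$$\sum_i\omega_i^2\le\eta\|\delta\|^2+C_{R,\eta}\,nL^2h^{2s}$$

*for all $h\in\mathcal H_n$ with $h\le\bar h_{R,\eta}$, all $L>0$ and all $\delta\in C_p(L,s)$.*

PROOF. Let $\Lambda\ge R$ and $h\le1/\Lambda$. Tile $[0,1]^p$ by cubes of a common side $t\in[\Lambda h,2\Lambda h]$. For a tile $Q$, let $3Q$ be the concentric cube of side $3t$, and let $\pi$ be the Taylor polynomial of $\delta$ of order $\lfloor s\rfloor$ at the center. Then $|\delta-\pi|\le CLt^s$ on $3Q\cap[0,1]^p$.

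By scaling and equivalence of norms on polynomials of bounded degree, $\pi$ is Lipschitz on $3Q$ with constant $Ct^{-1}\sup_Q|\pi|$. So for $X_i\in Q$,

$$\omega_i\le C(R/\Lambda)\sup_Q|\pi|+CLt^s.$$

Square and sum, using (4.3), (4.4) and $\pi^2\le2\delta^2+CL^2t^{2s}$. This gives

$$\sum_{X_i\in Q}\omega_i^2\le C(R/\Lambda)^2\sum_{X_i\in Q}\delta^2(X_i)+Cnt^pL^2t^{2s}.$$

Add over the $t^{-p}$ tiles, and choose $\Lambda$ with $C(R/\Lambda)^2\le\eta$. $\square$

*Examples* 1a *and* 1b. Both $P_h$ and its diagonal part lie between $0$ and the identity, so $\mathrm{Sp}[W_h]\le1$. Also $N^2[W_h]\le\operatorname{rank}P_h\le Ch^{-p}$. This proves (i).

The $i$th diagonal entry of $P_h$ is the maximum of $u_i^2$ over unit vectors $u$ in its range. Apply (4.4) to the unit cube in Example 1a and to each bin in Example 1b. The diagonal entries are at most $C/(nh^{2p})$ and $C/(nh^p)$, respectively, so they tend to zero uniformly. For large $n$, therefore,

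$$\delta'W_h\delta\ge\tfrac34\|\delta\|^2-\|\delta-P_h\delta\|^2.$$

In Example 1b, the range of $P_h$ contains the functions that are constant on each bin. Thus $\|\delta-P_h\delta\|^2\le\sum_i\omega_i^2$ with $R=1$, and Lemma 2 with $\eta=1/4$ gives (ii).

In Example 1a we use Jackson's theorem, as GL do; see Lorentz (1966). It states that, for integers $k\ge s$, every $\delta\in C_p(L,s)$ is uniformly within $CLk^{-s}$ of a polynomial of degree at most $k$ in each variable. Thus $\|\delta-P_h\delta\|^2\le CnL^2h^{2s}$ for small $h$, which gives (ii).

*Example* 2. Extend $f$ by zero. For each fixed bounded integrable $g\ge0$,

$$\frac1{nh^p}\sum_{j\ne i}g\Big(\frac{X_j-X_i}h\Big)=\int g(u)f(X_i+hu)\,du+o_{\mathbb P}(1),\tag{4.5}$$

uniformly in $i$ and $h\in\mathcal H_n$. Indeed, given $X_i$, the summands are independent and bounded, with variance $O(h^p)$. By Bernstein's inequality, a deviation of size $\eta$ has probability at most $2\exp(-c_{g,\eta}nh^p)$. A union bound applies because $nh^p$ is at least of order $(\ln n)^{C_2}$ and there are $O(n\ln n)$ pairs $(i,h)$.

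For $g=K$, the integral in (4.5) lies between two positive constants, since $K$ is bounded below near zero and $h\le C_0$. Hence $cnh^p\le D_i\le Cnh^p$. It follows that $w_{ij}$ lies between constant multiples of $k_{ij}/(nh^p)$, and that the row sums $w_{i+}=\sum_jw_{ij}$ lie in a fixed interval $[c_*,C]$ with $c_*>0$. Now

$$|u'W_hu|\le\sum_{i\ne j}\frac{k_{ij}}2\Big(\frac{u_i^2}{D_i}+\frac{u_j^2}{D_j}\Big)=\|u\|^2,\qquad N^2[W_h]\le\max_{i,j}w_{ij}\sum_iw_{i+}\le Ch^{-p}.$$

This proves (i).

For (ii), apply (4.5) to $g(u)=K(u)\mathbb I(|u|>R)$. If $R$ is a large enough constant, the entries with $|X_j-X_i|>Rh$ contribute at most $c_*/8$ to each row sum. We use the graph Laplacian identity [see, e.g., von Luxburg (2007)]

$$\delta'W_h\delta=\sum_iw_{i+}\delta^2(X_i)-\frac12\sum_{i,j}w_{ij}\big(\delta(X_i)-\delta(X_j)\big)^2.$$

Bound the squared difference by $\omega_i^2$ if $|X_j-X_i|\le Rh$, and by $2\delta^2(X_i)+2\delta^2(X_j)$ otherwise. Then

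$$\delta'W_h\delta\ge\tfrac34c_*\|\delta\|^2-C\sum_i\omega_i^2,$$

and Lemma 2 with $\eta=c_*/(4C)$ gives (ii). $\square$

4.4. *Quadratic forms in the errors.* From here on, constants may depend on all fixed quantities in the assumptions. Let $G$ be standard normal, and put $V[B]=\varepsilon'B\varepsilon/v[B]$ for nonzero $B$ as in (4.1). The next lemma takes the place of the two Berry–Esseen theorems cited by GL. Its proof is Lindeberg's replacement method, as applied to polynomials by Rotar' (1979) and Mossel, O'Donnell and Oleszkiewicz (2010).

LEMMA 3. *Under Assumption* E, *for bounded $\varphi$ of class $C^3$,*

$$|\mathbb E_n\varphi(V[B])-\mathbb E\varphi(G)|\le C\sup|\varphi'''|\ \mathrm{Sp}[B]/v[B].$$

PROOF. Write $V[B]=e'\widetilde Be$ with $e_i=\varepsilon_i/\sigma(X_i)$. Then $2N^2[\widetilde B]=1$ and $\mathrm{Sp}[\widetilde B]\le\overline\sigma^2\mathrm{Sp}[B]/v[B]$.

Replace the $e_i$, one at a time, by independent standard normals $g_i$. At step $i$ the form is affine in the $i$th variable. Its slope is $F_i=2\sum_{j\ne i}\widetilde b_{ij}y_j$, where each $y_j$ is $e_j$ or $g_j$. The first two moments of $e_i$ and $g_i$ agree, so by Taylor's formula the step costs at most $C\sup|\varphi'''|\,\mathbb E_n|F_i|^3$. Moreover,

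$$\sum_i\mathbb E_n|F_i|^3\le\sum_i(\mathbb E_nF_i^4)^{3/4}\le C\sum_i\Big(\sum_j\widetilde b_{ij}^2\Big)^{3/2}\le C\,\mathrm{Sp}[\widetilde B].$$

As $\widetilde B$ has trace zero, $g'\widetilde Bg$ has the law of $\sum_i\lambda_i(g_i^2-1)$, where the $\lambda_i$ are its eigenvalues. Replace each $g_i^2-1$ by $\sqrt2g_i$ in the same way. The total cost is at most $C\sup|\varphi'''|\sum_i|\lambda_i|^3$, and $\sum_i|\lambda_i|^3\le\mathrm{Sp}[\widetilde B]$. The resulting sum is standard normal. $\square$

LEMMA 4. *Under Assumptions* D *and* W, *with probability tending to one, $N^2[W_h]\ge ch^{-p}$ for all $h\in\mathcal H_n$. If $h_0\to0$, then also $N^2[W_h-W_{h_0}]\ge ch^{-p}$ for all $h\in\mathcal H_n\setminus\{h_0\}$.*

PROOF. For an orthogonal projection with diagonal entries $\pi_{ii}\le1/2$, the squared off-diagonal entries sum to $\sum_i\pi_{ii}(1-\pi_{ii})$, which is at least half the rank. This applies to $P_h$ and, since the ranges are nested, to $P_h-P_{h_0}$. By (4.4), evaluation at the design is injective on the function spaces of Examples 1a and 1b. The rank of $P_h$ thus lies in $[h^{-p},(1+1/h)^p]$ in Example 1a, and equals $(\bar q+1)^ph^{-p}$ in Example 1b. Both claims follow, the second because $h\le h_0/a$.

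For kernels, choose $0<\tau\le1/(8C_0)$ such that $0<K(u)\le a^{p/2}K(u')$ whenever $|u|,|u'|\le\tau$. By (4.3), at least $cn^2h^p$ pairs $i\ne j$ have $X_i\in[3/8,5/8]^p$ and $|X_j-X_i|\le\tau h$. Each has $w_{ij}(h)\ge c/(nh^p)$, which gives the first claim.

If $h_0\to0$, then (4.5) gives $D_i=nh^p(f(X_i)+o_{\mathbb P}(1))$, uniformly in $h$ and in $X_i\in[1/4,3/4]^p$. For $h\le h_0/a$, the same pairs therefore satisfy $w_{ij}(h_0)\le(a^{-p/2}+o_{\mathbb P}(1))w_{ij}(h)$. This gives the second claim. $\square$

*Bounded penalties in Theorem* 2. By passing to subsequences, it remains only to treat bounded $\gamma_n$. Fix an integer $r$ and $r$ distinct exponents $b$ in $(2/(4s+p),\,2/(4\underline s+p))$. For each, pick $h\in\mathcal H_n$ of exact order $n^{-b}$, so that $nh^{2s}=o(h^{-p/2})$. By (4.2) and Lemma 4, there is a constant $t$, independent of $r$, with the following property. Outside an event of vanishing probability, the test rejects if one of these $r$ variables $V[W_h]$ exceeds $t$.

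For $h<h'$, the conditional covariance of $\varepsilon'W_h\varepsilon$ and $\varepsilon'W_{h'}\varepsilon$ is $2\operatorname{Tr}(W_h\Sigma W_{h'}\Sigma)$, where $\Sigma=\operatorname{diag}(\sigma^2(X_i))$. Its absolute value is at most $C(h')^{-p}$. For projections, this holds because $\mathrm{Sp}[W_h]\le1$ and the absolute eigenvalues of $W_{h'}$ sum to at most $2\operatorname{Tr}P_{h'}$. For kernels, it holds because $w_{ij}(h')\le C/(n(h')^p)$ and $\sum_{i,j}w_{ij}(h)\le Cn$.

The $r$ variables are thus asymptotically uncorrelated. Lemma 3, applied to their linear combinations, shows that they converge jointly to independent standard normals. The upper limit of the acceptance probability is at most $\mathbb P(G\le t)^r$, and $r$ is arbitrary. $\square$

4.5. *Proof of Theorem* 1. Since $h_0$ may vanish arbitrarily slowly, the logarithm in Lemma 1 is too costly here. We use chaining, as GL do, condensed into one weighted supremum.

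LEMMA 5. *Under Assumptions* E *and* M′, *if $B$ is symmetric, depends on the design only and has $\mathrm{Sp}[B]\le2$, then*

$$Z[B]:=\sup_{u\in S_n}\frac{|u'B\varepsilon|}{(1+\|u\|)^{3/2}}\quad\text{satisfies}\quad\mathbb E_nZ[B]\le C.$$

PROOF. The Marcinkiewicz–Zygmund inequality gives $\mathbb E_n|u'B\varepsilon|^{d'}\le C\|u\|^{d'}$. Hence the expected maximum of $|u'B\varepsilon|$ over $\ell$ vectors of norm at most $t$ is at most $C\ell^{1/d'}t$.

Take $2^{-k}R$-nets of $\{u\in S_n:\|u\|\le R\}$ for $k\ge0$, starting with $\{0\}$. Link each point to a nearest point of the preceding net. Since $d'>d$,

$$\mathbb E_n\sup_{u\in S_n,\ \|u\|\le R}|u'B\varepsilon|\le C\sum_{k\ge1}2^{kd/d'}2^{-k}R\le CR.$$

Taking $R=2^l$ for $l\ge0$ gives $\mathbb E_nZ[B]\le C\sum_{l\ge0}2^l2^{-3l/2}$. $\square$

Put $\Delta=\mu_{\widehat\theta_n}-\mu_{\theta_n}$, so that $\widehat U=\varepsilon-\Delta$. The definition of $\widehat\theta_n$ gives

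$$\|\Delta\|^2\le2\Delta'\varepsilon\le2Z[I](1+\|\Delta\|)^{3/2},$$

and hence $\|\Delta\|=O_{\mathbb P}(1)$.

Let $B_0=W_{h_0}$ and $B_j=W_{h_j}-W_{h_0}$ for $j\ge1$. By Lemma 4 and (4.1), $\sum_j1/v[B_j]\le Ch_0^{p/2}\to0$. Lemma 5 then yields

$$\max_j\Big|\frac{\widehat U'B_j\widehat U}{v[B_j]}-V[B_j]\Big|\le\sum_j\frac{2\|\Delta\|^2+2(1+\|\Delta\|)^{3/2}Z[B_j]}{v[B_j]}=o_{\mathbb P}(1).\tag{4.6}$$

Let $t=\gamma_n/(1+\eta/2)$. Apply Lemma 3 to a translate of a fixed smooth function, rising from $0$ at $t$ to $1$ at $t+1$. A union bound gives

$$\mathbb P_n\Big(\max_{j\ge1}V[B_j]\ge t+1\Big)\le J_ne^{-t^2/2}+Ch_0^{p/2}\to0.$$

Since $\gamma_n\to\infty$, (4.1) and (4.6) show that, with probability tending to one, $\widehat T_h-\widehat T_{h_0}<\gamma_n\widehat v_{h,h_0}$ for all $h\ne h_0$. On this event $\widetilde h=h_0$. Finally, $\widehat T_{h_0}/\widehat v_{h_0}=V[B_0]+o_{\mathbb P}(1)$, and the conditional law of $V[B_0]$ converges to the standard normal by Lemma 3. $\square$

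4.6. *Proof of Theorem* 3. Put $u=r_n\delta_n$, $\rho=\sqrt n\,r_n\to\infty$ and $\Delta=\mu_{\widehat\theta_n}-\mu_{\theta_0}$. By Assumption M and (3.2), Lemma 5 applies with $\theta_n=\theta_0$. The definition of $\widehat\theta_n$ gives

$$\|\Delta\|^2\le2\Delta'u+2Z[I](1+\|\Delta\|)^{3/2}.\tag{4.7}$$

Since $\|u\|=(1+o_{\mathbb P}(1))\rho$, we get $\|\Delta\|=O_{\mathbb P}(\rho)$, and then $|\widehat\theta_n-\theta_0|=O_{\mathbb P}(r_n)$ by (3.2). A Taylor expansion and the orthogonality condition on $\delta_n$ give

$$|\Delta'u|\le nr_n\big\{o_{\mathbb P}(1)|\widehat\theta_n-\theta_0|+O_{\mathbb P}(1)|\widehat\theta_n-\theta_0|^2\big\}=o_{\mathbb P}(\rho^2).$$

Returning to (4.7), we find $\|\Delta\|=o_{\mathbb P}(\rho)$.

Now expand $\widehat T_{h_0}$ with $\widehat U=u-\Delta+\varepsilon$. The terms $u'W_{h_0}\varepsilon$, $\Delta'W_{h_0}\varepsilon$ and $\varepsilon'W_{h_0}\varepsilon$ are $O_{\mathbb P}(\rho)$, $O_{\mathbb P}(\rho^{3/2})$ and $O_{\mathbb P}(h_0^{-p/2})$, respectively. These, the other terms containing $\Delta$, and $\widehat v_{h_0}$ are all $o_{\mathbb P}(\rho^2)$. As $u\in C_p(r_nL,s)$, Proposition 1(ii) gives

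$$E_{h_0}\ge\big(c-CL^2h_0^{2s}-o_{\mathbb P}(1)\big)\rho^2,$$

and (2.3) completes the proof. $\square$

4.7. *Failure of Theorem* 1 *without Assumption* M′. The example exploits the logarithmic growth of the largest periodogram ordinate of white noise, which goes back to Fisher (1929).

Let $p=1$ and $m_n=0$. Take uniform $X_i$, independent standard normal errors, and $\widehat\sigma_n^2=1$. On $\Theta=[0,1]^2$, define

$$\mu(x;\theta)=\theta_1\theta_2^2\big(2+\cos(2\pi x/\theta_2)\big),$$

with $\mu=0$ when $\theta_2=0$. The partial derivatives in $\theta$ are bounded, so Assumption M holds, and $H_0$ is true. Use Example 1b with $\bar q=0$, $h_0\to0$ and $h_0\ln n\to\infty$. We show that the test rejects with probability tending to one, whatever the penalty.

Let $\psi_k(x)=2+\cos(2\pi kx)$ for integers $1\le k\le n^{1/5}$. For $k\ne l$ we have $\int_0^1(\psi_k-\psi_l)^2=1$. By Hoeffding's inequality, with probability tending to one, $\|\psi_k-\psi_l\|^2\ge n/2$ for all such pairs.

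We use two standard facts about the maximum of $\ell$ centered jointly Gaussian variables; see Boucheron, Lugosi and Massart (2013). If their mutual $L^2$ distances are at least $\lambda$, its mean is at least $c\lambda\sqrt{\ln\ell}$ (Sudakov's inequality). Its variance is at most the largest individual variance, which here is at most $9n$. Hence, for some $b>0$,

$$\max_k\psi_k'\varepsilon\ge b\sqrt{n\ln n}$$

with probability tending to one.

Put $t=(b/9)\sqrt{\ln n/n}$. For large $n$, each $t\psi_k$ belongs to the model, with $\theta=(tk^2,1/k)$. The least-squares fit $\Delta=\mu_{\widehat\theta_n}$ therefore satisfies

$$2\Delta'\varepsilon\ge\|\varepsilon\|^2-\|\varepsilon-\Delta\|^2\ge2tb\sqrt{n\ln n}-9nt^2=\frac{b^2}{9}\ln n.$$

On the other hand, the net in Lemma 1, with $W=I$ and the Gaussian tail bound in place of truncation, gives $\Delta'\varepsilon\le(1+\|\Delta\|)O_{\mathbb P}(\sqrt{\ln n})$. Hence $\sqrt{\ln n}=O_{\mathbb P}(1+\|\Delta\|)$, and so $h_0^{-1/2}=o_{\mathbb P}(\|\Delta\|)$.

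The entries of $\Delta$ are nonnegative and within a factor three of each other. The range of $P_{h_0}$ contains the constants, so

$$\|P_{h_0}\Delta\|\ge n^{-1/2}\sum_i\Delta_i\ge\|\Delta\|/3.$$

The diagonal of $P_{h_0}$ tends to zero uniformly. Also, $\|W_{h_0}\varepsilon\|$, $\varepsilon'W_{h_0}\varepsilon$ and $\widehat v_{h_0}$ are all $O_{\mathbb P}(h_0^{-1/2})$. Expanding $\widehat T_{h_0}$ with $\widehat U=\varepsilon-\Delta$ gives

$$E_{h_0}\ge\big(1/9-o_{\mathbb P}(1)\big)\|\Delta\|^2.$$

By (2.3), the true hypothesis is rejected with probability tending to one. $\square$
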